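# Lagrangian caps without the Whitney trick

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Eliashberg–Murphy h-principle for Lagrangian embeddings with a loose negative end. The embedding is obtained by a direct isotopy, so no double points are created or cancelled. The proof uses neither Murphy's h-principle for loose Legendrians nor Weinstein handles, and it treats all dimensions $2n\ge 6$ alike.

## 1. Introduction

### The theorem

Let $(X,\omega)$ be a symplectic manifold of dimension $2n\ge6$ with a negative Liouville end. This is a closed subset $X_-=(0,1]\times Y$ on which $\omega=d(\tau\alpha)$, where $\tau\in(0,1]$ and $\alpha$ is a contact form on $Y$.

Let $L$ be a connected $n$-manifold. A proper immersion $f:L\to X$ has a *loose end* if it maps $f^{-1}(X_-)$ diffeomorphically onto $(0,1]\times\Lambda$, where $\Lambda\subset Y$ is Legendrian and has a component that is loose in the complement of the others.

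The *flux* of a compactly supported isotopy $f_s:L\to X$ is the 1-form
$$\int_0^1 \omega(\partial_sf_s,\,df_s(\cdot))\,ds,$$
taken modulo differentials of compactly supported functions. It is additive under concatenation, and its differential is $f_1^*\omega-f_0^*\omega$. If the support of the isotopy moves within an open set where $\omega=d\lambda$, then Cartan's formula gives
$$\text{flux}=f_1^*\lambda-f_0^*\lambda. \tag{1}$$

**Theorem 1.** *Let $f:L\to X$ be a proper embedding with a loose end. Suppose that $df$ is joined to a Lagrangian monomorphism $\Psi:TL\to TX$ by a compactly supported homotopy of monomorphisms covering $f$. Let $\beta$ be a compactly supported 1-form with $d\beta=f^*\omega$. Then there is a compactly supported isotopy $f_s$ with $f_0=f$ such that:*

1. *$f_1$ is Lagrangian;*
2. *the flux is $-\beta$;*
3. *$f_s$ is covered by a compactly supported homotopy of Lagrangian monomorphisms from $\Psi$ to $df_1$.*

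This is the main theorem of Eliashberg and Murphy [EMu, Theorem 2.2], without their hypothesis that $X\setminus f(L)$ has infinite Gromov width when $n=3$. The form $\beta$ prescribes their two action classes as follows.

*Relative action.* Under the identification $H^2(X,f_1(L))\cong H^2(X,f(L))$ given by the isotopy, the class $A(f_1)$ is represented by the relative de Rham cocycle $(\omega,-\text{flux})$. So Theorem 1 realizes every class $[(\omega,\beta)]$ with $\beta$ vanishing at infinity, and no compactly supported isotopy realizes any other class. This is how the condition $r_\infty(A)=A_\infty(f)$ in [EMu] must be read. In particular, $A$ must lift $[\omega]$, which is implicit there.

*Absolute action.* Suppose $\omega=d\lambda$, and let $a\in H^1(L)$ agree with $[f^*\lambda]$ at infinity. Represent $a$ by a closed form $\gamma$ equal to $f^*\lambda$ outside a compact set, and take $\beta=f^*\lambda-\gamma$. Then $[f_1^*\lambda]=a$ by (1).

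In Section 5 we also deduce their theorem on immersions, [EMu, Theorem 2.3].

### Previous proofs, and what is new

The proof in [EMu] starts from a Lagrangian immersion. Through a sequence of local models and a packing estimate, it arranges the double points in pairs of equal action. It then removes each pair by a Lagrangian Whitney trick, which uses attachment and cancellation of Weinstein handles and Murphy's h-principle for loose Legendrians [Mu]. A final unknotting argument identifies the smooth isotopy class.

Yoshiyasu [Y] adapted this method to compact simply connected six-dimensional targets, where the width hypothesis fails. Lazarev [La] proved a version for regular Lagrangians in Weinstein cobordisms, under a topological hypothesis on the complement. His argument also rests on Murphy's h-principle.

What is new here is the proof, which has none of these steps. Besides textbook differential topology, it quotes two classical results: convex integration for directed embeddings, and holonomic approximation. Neither involves looseness, and both already occur in the preliminary step of Murphy's proof [Mu, §2]. Looseness enters only through the definition of a loose chart.

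### The idea

We reduce to the case where $L$ is the graph of a sum of 1-forms $j(y)\,d\chi(x)$ with disjoint supports. Here $\chi$ is a step function, $dj$ is small, and $j$ is invariant under a rotation $\partial_\theta$.

Each term can be removed, inside a thin neighbourhood of $L$, by winding the half $\{x>0\}$ into a spiral around $\{x=0\}$. The spiral is embedded, but it runs into the other half $\{x<0\}$. However, the spiral lies in the hypersurface $\{p_\theta=0\}$. The loose end supplies a zigzag of arbitrarily small amplitude. By dragging this zigzag into the half $\{x<0\}$, we can push that half into $\{p_\theta>0\}$, out of the spiral's way.

Some ingredients have precedents. The reduction to a graph and the shrinking of a zigzag are modelled on [Mu, §2 and Proposition 4.4]. The spiral is a wrapped Lagrangian suspension, and it plays the role of the looping curve in [EMu, Lemma 4.2]. Controlling slopes by zigzags is classical. In dimension four, Dimitroglou Rizell [D] approximates totally real concordances by Lagrangian ones after adding many stabilizations.

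## 2. Preliminaries

### Quoted results

**(A) Almost Lagrangian embeddings** (Gromov [G, §2.4.5]; see [EMi, §§19.2, 19.4], in relative form). *Fix a compatible almost complex structure on $X$, with its metric. Let $f$ and $\Psi$ be as in Theorem 1, and let $\delta>0$. There is a compactly supported isotopy $f_s$ of $f$, covered by a compactly supported homotopy of monomorphisms from $\Psi$ to $df_1$, all of whose image planes are within angle $\delta$ of Lagrangian planes.* The end plays no role here.

**(B) Holonomic approximation** ([EMi, Theorem 3.1.1], in relative form, for 1-jets of functions). *Let $P$ be a compact triangulated Riemannian $n$-manifold, let $\beta$ be a 1-form vanishing near $\partial P$, and let $\eta>0$. After moving the triangulation by an arbitrarily $C^0$-small diffeomorphism fixed near $\partial P$, there is a function $F$, zero near $\partial P$, with $|\beta-dF|<\eta$ near the $(n-1)$-skeleton.*

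**(C) The disc theorem** ([H, Chapter 8, §3]). *Consider two embeddings of a finite disjoint union of compact convex bodies of $\mathbb R^n$ into a connected $n$-manifold, $n\ge2$. If the manifold is orientable, assume that they induce the same orientations. Then one is carried to the other by a compactly supported diffeotopy.*

### Loose charts

Give $\mathbb R^3_{u,v,z}\times T^*\mathbb R^{n-2}_{q,p}$ the contact form
$$\alpha_0=v\,du+p\,dq-dz .$$
Let $Z\subset[-\frac12,\frac12]^3$ be the standard zigzag. This is an embedded Legendrian arc that coincides with the $u$-axis near the boundary of the cube. Its front has cusps at $u_0<u_1$ and consists of three graphs: $\zeta_1$ over $u\le u_1$, $\zeta_2$ over $[u_0,u_1]$, and $\zeta_3$ over $u\ge u_0$. The middle branch $\zeta_2$ has the greatest slope, and $\zeta_1'-\zeta_3'$ changes sign once, at the Reeb chord $u=u_*$.

By Murphy's definition [Mu, Definition 4.3], our hypothesis on $\Lambda$ provides a contact chart in $Y$, defined near
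$$R=[-\tfrac12,\tfrac12]^3\times\{|q|\le1,\ |p|\le1\},$$
in which $\Lambda=Z\times\{p=0\}$. The stabilized model used in [EMu] contains such a chart, and the shape of the zigzag may be prescribed. These facts are elementary manipulations of fronts; see [Mu, §4.2] and [CE, §§2.3–2.4].

We may assume that $\alpha$ is a positive multiple of $\alpha_0$. Indeed, $(u,v,z,q,p)\mapsto(-u,v,-z,q,-p)$ reverses $\alpha_0$ and preserves our description of $Z$.

The least slope of the front is $\zeta_1'$ for $u\le u_*$ and $\zeta_3'$ for $u\ge u_*$. Its integral is $\zeta_1(u_*)-\zeta_3(u_*)>0$. Hence we can choose a compact interval $I\subset(-\frac12,\frac12)$, outside which $Z$ is the $u$-axis, and smooth functions $\kappa_\pm$ supported in its interior, such that
$$\kappa_-(u)\le v\le\kappa_+(u)\ \text{ on }Z,\qquad \int\kappa_->0. \tag{2}$$

Put $c=\max_Z|z|<\frac12$. Fix, once and for all, numbers $t_1,t_2$ with
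$$0<t_1<t_2<1-2c,\qquad t_2\int\kappa_->4t_1\int\kappa_+ . \tag{3}$$
In coordinates $(t,u,q)$ on $\mathbb R^n$, set
$$\Omega=(t_1,t_2)\times(-\tfrac12,\tfrac12)\times\{|q|<\tfrac13\},\qquad W=\Omega\cap\{u\in I\}.$$

## 3. The construction in a cotangent bundle

In this section, $M$ is a connected Riemannian $n$-manifold, $n\ge3$, that contains $\Omega$ as an open subset in such a way that $W$ is closed in $M$. Let $\pi:T^*M\to M$ be the projection and $\lambda_0$ the tautological form. Sums and scalar multiples in $T^*M$ are fibrewise.

Let $\Gamma\subset T^*M$ be the zero section over $M\setminus W$. Over $\Omega$, let it consist of the covectors
$$z\,dt+tv\,du\ \in T^*_{(t,u,q)}\Omega,\qquad (u,v,z)\in Z. \tag{4}$$
This is an embedded Lagrangian, since $\lambda_0$ restricts to $d(tz)$. The projection $\pi|_\Gamma$ is proper.

Write points of $\mathbb R^{n-1}$ as $y=(y_1,y_2,y'')$, and let $\partial_\theta=y_1\partial_{y_2}-y_2\partial_{y_1}$. This is where we need $n\ge3$. Put
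$$D=\{|y|\le3\},\qquad S=\{1\le y_1^2+y_2^2\le4,\ |y''|\le1\}\subset D.$$
A smooth function $j(y)$ is *round* if it is supported in $S$ and $\partial_\theta j=0$.

A *box* is an embedded copy of $[-2,2]\times D$ in $M$, with coordinates $(x,y)$. Its *slab* is $T=[1,2]\times S$. Fix a smooth nondecreasing function $\chi(x)$ going from $0$ to $1$, with $\chi'$ supported in $(1,2)$. If $j$ is round, then $j\,d\chi$ is supported in the slab, and we extend it by zero to $M$.

### Concentrating a 1-form in boxes

**Lemma 2.** *Let $\beta$ be a 1-form with compact support in an open set $O\subset M$, and let $\eta>0$. There are disjoint boxes $B_1,\dots,B_N\subset O$, round functions $j_i$ on them, and $F\in C_c^\infty(O)$, such that*
$$\Big|\beta-dF-\sum_i j_i\,d\chi\Big|<\eta,\qquad\text{and}\qquad |dj_i|<\eta\ \text{ on }B_i .$$

*Proof.* It suffices to obtain bounds by a universal multiple of $\eta$. Write $\gamma\approx\gamma'$ if $\gamma-\gamma'$ satisfies such a bound after subtracting the differential of a function in $C_c^\infty(O)$.

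*Concentrating near a hypersurface.* Choose a compact domain $P\subset O$ with $\operatorname{supp}\beta$ in its interior. Locally, $\beta$ is within $\eta$ of an exact form. Triangulate $P$ so finely that this holds near each simplex, and apply (B). Then choose a sufficiently large smooth closed ball in the interior of each $n$-simplex, and let $\Delta$ be the union of these balls. We obtain $F_0\in C_c^\infty(O)$ and a function $F_1$ near $\Delta$ with
$$|\beta-dF_0|<\eta\ \text{ outside }\operatorname{int}\Delta,\qquad |\beta-dF_1|<\eta\ \text{ on }\Delta .$$

Let $\Sigma=\partial\Delta$ and $J=F_0-F_1$. On a thin geodesic collar $[0,\delta]\times\Sigma\subset\Delta$ both inequalities hold, so $|dJ|<2\eta$ there. Let $j$ be the pullback of $J|_\Sigma$ to the collar. Then $|J-j|\le2\eta\delta$, and $|dj|<2\eta$ if $\delta$ is small.

Let $\chi_0$ rise from $0$ to $1$ within the interior of the collar, with $|d\chi_0|\le2/\delta$. Extend it by $0$ outside $\Delta$ and by $1$ on the rest of $\Delta$. Then
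$$\beta\approx(1-\chi_0)\,dF_0+\chi_0\,dF_1=d(F_0-\chi_0J)+J\,d\chi_0\approx j\,d\chi_0 .$$

*Decomposing $j$.* Consider finite sums of functions on $\Sigma$, each round in some chart $D\hookrightarrow\Sigma$ and zero elsewhere. Such sums are $C^1$-dense in $C^\infty(\Sigma)$. Indeed, by a partition of unity it suffices to approximate a compactly supported function on $\mathbb R^{n-1}$. Mollify it, using as kernel a rescaled round function of integral one, and replace the convolution integral by a Riemann sum. Both approximations converge in $C^1$.

So we may assume that $j$ is such a sum, keeping $|dj|<2\eta$ and $\beta\approx j\,d\chi_0$. Divide every summand by a large integer $m$, and repeat the resulting list $m$ times. This gives $j=j_1+\dots+j_N$. Every partial sum is within $O(1/m)$ in $C^1$ of some $\frac km j$ with $0\le k\le m$. Therefore, on the collar,
$$|dj_i|<\eta,\qquad |d(j_1+\dots+j_i)|<3\eta\qquad\text{for all }i.$$

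*Separating the summands.* Choose disjoint closed intervals $I_1<\dots<I_N$ in $(0,\delta)$. Identify each increasingly with $[-2,2]$, and let $\chi_i$ be the corresponding copy of $\chi$, extended by constants to the collar. Let $B_i$ be the product of $I_i$ with the chart of $j_i$. These boxes are disjoint.

The function $G=\sum_{i\ge1}\chi_ij_i-\chi_0j$ vanishes near both ends of the collar, and
$$\sum_{i\ge1} j_i\,d\chi_i-j\,d\chi_0=dG-\sum_{i\ge1}\chi_i\,dj_i+\chi_0\,dj .$$
At each point, $\sum_{i\ge1}\chi_i\,dj_i$ is a convex combination of the differentials of two consecutive partial sums. So the last two terms have total norm less than $5\eta$. Hence $\beta\approx\sum_{i\ge1} j_i\,d\chi_i$. ∎

### The spiral

Fix a box, a round function $j$, and a number $\mu>0$. Put $\beta=j\,d\chi$. For $x>0$ and $s\in[0,1]$, set
$$\varphi=\frac{s\,j(y)\,\chi'(x)}{\mu x},\qquad \bar x=x\cos\varphi .$$
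Define two covectors at the point $(\bar x,y)$:
$$\begin{aligned}
\sigma_s(x,y)&=\beta-\mu x\sin\varphi\;dx+s\big(\chi(\bar x)-\chi(x)\big)\,dj,\\
\ell_s(x,y)&=\sigma_s(x,y)-(1-s)\beta .
\end{aligned} \tag{5}$$
Here the forms $\beta$, $dx$ and $dj$ are evaluated at $(\bar x,y)$. Thus $\sigma_0$ is the graph of $\beta$, $\ell_0$ is the zero section, and $\sigma_1=\ell_1$. Off the slab we have $\varphi=0$, so both maps are the zero section there for all $s$.

**Lemma 3.** *The maps $\sigma_s$ and $\ell_s$ are embeddings of the half-box $\{x>0\}$. The form $\ell_s^*\lambda_0$ is the differential of a function supported in the slab. In particular, $\ell_s$ is Lagrangian.*

*Proof.* From the image point under either map we can read off $y$, $x\cos\varphi$ and $x\sin\varphi$, and hence $x$. So each map has a smooth left inverse and is an embedding.

Next,
$$\ell_s^*\lambda_0=s\,d\big(j\chi(\bar x)\big)-\mu x\sin\varphi\,d\bar x-s\chi(x)\,dj .$$
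Direct differentiation gives
$$x\sin\varphi\,d\bar x=d\Big(\tfrac14x^2(\sin2\varphi-2\varphi)\Big)+x\varphi\,dx .$$
Since $\mu x\varphi\,dx=s\,j\chi'(x)\,dx$, we obtain
$$\ell_s^*\lambda_0=d\Big(sj\big(\chi(\bar x)-\chi(x)\big)-\tfrac\mu4x^2(\sin2\varphi-2\varphi)\Big).$$
This primitive vanishes wherever $\varphi=0$. ∎

### Moving the other half out of the way

**Lemma 4.** *Let $B_1,\dots,B_N$ be disjoint boxes in $M\setminus\overline\Omega$. There is a compactly supported Lagrangian isotopy $\Gamma_s$ of $\Gamma$, with zero flux, such that:*

- *over an open neighbourhood $U$ of the slabs, $\Gamma_s$ is the zero section and does not move;*
- *in each box, every covector $\xi\in\Gamma_1$ over $[-2,0]\times S$ satisfies $\xi(\partial_\theta)>0$.*

*Proof.* We first achieve the inequality in $\Omega$, and then transport it by a diffeomorphism.

Embed the disc $\{y_1^2+y_2^2\le9\}$ in the $(t,u)$-rectangle $(t_1,t_2)\times(-\frac12,\frac12)$ by a map $\psi$ that takes the circles of radii $r\in[1,2]$ to nested rounded rectangles. Choose these so that each meets the strip $\{u\in I\}$ in exactly two segments:

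- one with $t$ constant, $t\ge t_2/2$, and $u$ increasing;
- one with $t$ constant, $t\le2t_1$, and $u$ decreasing.

Use $\psi$ to regard $(r,\theta)$ as coordinates on the annulus swept out by these curves. On this annulus, define a smooth function $h$ to be $t\kappa_-(u)\,\partial_\theta u$ on segments of the first kind, $t\kappa_+(u)\,\partial_\theta u$ on those of the second kind, and $0$ elsewhere.

By (2) and (4), every $\xi\in\Gamma$ over the annulus satisfies $\xi(\partial_\theta)\ge h$, whatever the value of $q$. By (3), on each circle,
$$\oint h\,d\theta\ \ge\ \frac{t_2}2\int\kappa_--2t_1\int\kappa_+\ >\ 0 .$$
Let $\bar h(r)>0$ be the mean of $h$ over the circle of radius $r$. Then
$$V(r,\theta)=\int_0^\theta\big(\bar h(r)-h(r,\theta')\big)\,d\theta'$$
is a well-defined smooth function on the annulus. Regard it as a function on the product of the annulus with $\{|q|\le\frac14\}$, and extend it to a function $V\in C_c^\infty(\Omega)$. Over that product,
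$$\xi(\partial_\theta)\ge\bar h>0\qquad\text{for all }\xi\in\Gamma+dV. \tag{6}$$

Now embed the left half $[-2,0]\times D$ of the box $B_i$ in $\Omega$ by
$$e_i(x,y)=\big(\psi(y_1,y_2),\,a_i(x,y'')\big).$$
Here the $a_i$ are affine isomorphisms of $\mathbb R^{n-2}$, chosen so that the images of the $e_i$ are disjoint and lie in $\{|q|\le\frac14\}$. We are free to choose the orientation of each $a_i$.

Let $M'$ be $M$ with the cell $[1,2]\times D$ removed from each box. It is connected, and it contains $\Omega$ and all the left halves. By (C), there is a compactly supported diffeotopy $g_s$ of $M'$ such that $g_1=e_i$ on the left half of $B_i$. Extend it by the identity to $M$.

Move $\Gamma$ first through $\Gamma+s\,dV$, and then through the pullbacks $g_s^*(\Gamma+dV)$. The first move changes the restriction of $\lambda_0$ by an exact form with compactly supported primitive, and the second preserves it. So the flux is zero. Nothing changes over a neighbourhood of the slabs, and (6) gives the required inequality. ∎

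### Combining the three lemmas

Call a Lagrangian monomorphism $\Psi$ along the graph of a 1-form *horizontal* if $d\pi\circ\Psi=\mathrm{id}$. Horizontal monomorphisms are the sections of an affine bundle. So an isotopy through graphs can be covered by a homotopy between any horizontal monomorphisms given at its two ends, and this also holds with compact supports.

**Proposition 5.** *Let $\beta$ be a 1-form with compact support in $M\setminus\overline\Omega$, and let $\mathcal N\subset T^*M$ be an open neighbourhood of its graph. Let $\Psi$ be horizontal along this graph over $M\setminus\overline\Omega$, and equal to the differential outside a compact subset of $M\setminus\overline\Omega$.*

*Then, for all small $\varepsilon>0$, conclusions 1–3 of Theorem 1 hold for the inclusion $\beta+\varepsilon\Gamma\subset T^*M$, with $\Psi$ extended by the differential. The support of the isotopy moves within $\mathcal N$.*

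*Proof.* The isotopy has three stages.

**Stage 1: concentrate $\beta$.** Choose an open set $O\supset\operatorname{supp}\beta$ with compact closure in $M\setminus\overline\Omega$. Choose $\eta>0$ so that $\mathcal N$ contains all covectors over $\overline O$ within distance $2\eta$ of $\beta$. Apply Lemma 2, and move the graph linearly from $\beta$ to
$$\beta_1=dF+\sum_i j_i\,d\chi .$$
The flux is $\beta_1-\beta$, so it remains to treat $\beta_1$.

Fibrewise translation by $-dF$ is symplectic, preserves horizontality, and is the identity over $\Omega$. Using it as a change of coordinates, we may assume from now on that
$$\beta=\sum_i j_i\,d\chi,\qquad |dj_i|<\eta,$$
and that $\mathcal N$ contains all covectors over the boxes within distance $\eta$ of $\beta$.

By the remark on horizontal monomorphisms, we may also assume that $\Psi$ is the differential off the slabs $T_i$, and that it is the constant map $(\mathrm{id},0)$ in the canonical coordinates of each $T^*B_i$.

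**Stage 2: make room.** Move through $\beta+\varepsilon\Gamma_s$, with $\Gamma_s$ from Lemma 4, to
$$L'=\beta+\varepsilon\Gamma_1 .$$
This isotopy has zero flux. It moves only the Lagrangian part, where we cover it by its differentials. The family $\Gamma_s$ has compact support and does not depend on $\varepsilon$, so the motion stays in $\mathcal N$ for small $\varepsilon$.

**Stage 3: wind.** Fix $\mu>0$, independent of $\varepsilon$, such that $2\mu|dx|+|dj_i|<\eta$ on each box. Move the part of $L'$ over each slab by the corresponding spiral $\sigma_s$, and leave the rest of $L'$ fixed. Since $L'$ is the graph of $\beta$ over $U$, Lemma 3 shows that this is a smooth homotopy of immersions. By (5), the motion stays in $\mathcal N$.

We check that these immersions are injective. Fix a box with slab $T$, and let
$$Q=\bigcup_{s\in[0,1]}\sigma_s(T).$$
This set is compact, is independent of $\varepsilon$, and lies over $[-2,2]\times S$. Each $\sigma_s$ is injective and the boxes are disjoint, so it suffices to prove that
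$$Q\cap L'=\sigma_0(T). \tag{7}$$

*Over $[-2,0]\times S$.* Every covector in $Q$ vanishes on $\partial_\theta$, by (5) and roundness. Every covector in $L'$ is positive on $\partial_\theta$, by Lemma 4. So there is no intersection.

*Over $[0,2]\times S$.* If a point of $Q$ here lies on the graph of $\beta$, then $\sin\varphi=0$. Hence $\bar x=x$, and the point lies over $T$. This proves (7) over the part of $[0,2]\times S$ in $U$, where $L'$ is that graph. It also shows that the compact part of $Q$ over $([0,2]\times S)\setminus U$ misses the graph of $\beta$. That part therefore misses $\beta+\varepsilon\Gamma_1$ for small $\varepsilon$.

This proves (7), so Stage 3 is an isotopy. By Lemma 3 it ends at a Lagrangian embedding. By (1) and Lemma 3, its flux in each box is $\ell_1^*\lambda_0-\sigma_0^*\lambda_0$, which is $-\beta$ up to the differential of a compactly supported function.

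Finally, the canonical coordinates identify all tangent spaces of $T^*B_i$ symplectically. So we may regard $d\ell_s$ as a Lagrangian monomorphism covering $\sigma_s$. It equals $\Psi$ at $s=0$, equals $d\sigma_1$ at $s=1$, and is the differential off the slab. This gives conclusion 3. ∎

## 4. Proof of Theorem 1

We put $f$ into the form required by Proposition 5.

**Step 1: a transverse Lagrangian distribution.** Apply (A) with $\delta$ so small that every plane that occurs has a unique nearest Lagrangian plane, depending smoothly on it. Orthogonal projection onto these planes turns the homotopy in (A) into a homotopy of Lagrangian monomorphisms.

Replace $f$ and $\Psi$ by their end values, and add the flux of this isotopy to $\beta$. It suffices to prove the theorem for the new data. Identify $L$ with $f(L)$. Now
$$\nu=\Psi(TL)^\perp$$
is a Lagrangian complement to $TL$, and $\Psi-df$ takes values in $\nu$.

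**Step 2: coordinates on the end.** Shorten the end so that $L$ is still cylindrical in it, with $\beta=0$ and $\Psi=df$ there. Over the loose chart, write $\tau\alpha=t\alpha_0$. After multiplying $\omega$ and $\beta$ by a large constant, we may assume that $\{0<t\le1\}\times R$ lies in the interior of the shortened end.

Identify the point $(t,u,v,z,q,p)$ with the covector
$$z\,dt+tv\,du+tp\,dq\qquad\text{at }(t,u,q). \tag{8}$$
This chart is symplectic, because $\lambda_0=t\alpha_0+d(tz)$. In it, $L$ is given by formula (4), now for all $0<t\le1$ and $|q|\le1$. Let
$$K=\{0<t\le1\}\times\big(R\cap\{u\in I\}\big).$$
This is a closed subset of $X$.

**Step 3: shrinking the zigzag.** Let $0<\varepsilon<1$. Choose a diffeomorphism $k_\varepsilon$ of $(0,1)$, equal to the identity near both ends, such that
$$k_\varepsilon(t)=\varepsilon t\ \text{ on }[t_1,t_2],\qquad k_\varepsilon(t)\le t,\qquad 0<k_\varepsilon'<\frac1{2c}.$$
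This is possible because the average slope needed on $[t_2,1]$ is less than $1/(1-t_2)$, and $1/(1-t_2)<1/(2c)$ by (3).

Choose a cutoff $b(q)\in[0,1]$, compactly supported in $\{|q|<1\}$, with $b=1$ on $\{|q|\le\frac13\}$ and $|db|\le2$. For $s\in[0,1]$, put
$$k(t,q)=\big(1-sb(q)\big)\,t+sb(q)\,k_\varepsilon(t),$$
and replace the covectors (4) by
$$z\,dk+kv\,du,\qquad(u,v,z)\in Z .$$

These covectors form an embedded submanifold, since $k>0$ and $\partial_tk>0$. On it, $\lambda_0$ restricts to $d(kz)$. Its $(v,z,p)$-coordinates in the chart (8) satisfy
$$|vk/t|<\tfrac12,\qquad |z\,\partial_tk|<\tfrac12,\qquad |z\,d_qk|/t\le2c<1,$$
so it stays in the chart. The last inequality is where the size condition in the definition of looseness is used.

We have obtained a compactly supported isotopy, with zero flux, from $L$ to a submanifold $L_\varepsilon$. The motion is Lagrangian and takes place inside $K$, and we cover it by its differentials. In the chart over $\Omega$, we have $L_\varepsilon=\varepsilon\Gamma$.

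**Step 4: a cotangent neighbourhood independent of $\varepsilon$.** Regard $\Omega$ as part of the zero section in the chart (8), and set
$$M=(L\setminus K)\cup\Omega\ \subset X .$$
Outside $K$ this set equals $L$, and in the open chart over $\Omega$ it is the zero section. So $M$ is a submanifold, and $W=M\cap K$ is closed in $M$.

The set $L\cap K$ is the product of $(0,1]$ with a closed $(n-1)$-cell. A path in $L$ that enters it can be rerouted along a collar of its top and side. Hence $L\setminus K$ is connected, and so is $M$.

The form $\beta$, extended by zero over $W$, has compact support in $M\setminus\overline\Omega$, and $\omega|_M=d\beta$. Where $M$ is Lagrangian, its Lagrangian complements form an affine bundle. We can therefore modify $\nu$, away from the supports of $\beta$ and $\Psi-df$, to a Lagrangian complement of $TM$ that is tangent to the cotangent fibres of (8) near $W$.

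We now apply Weinstein's neighbourhood argument. The form $\omega$ identifies $\nu$ with $T^*M$. Choose a tubular neighbourhood map that induces this identification and agrees with the chart (8) near $W$. Along the zero section, it pulls $\omega$ back to $d\lambda_0+\pi^*d\beta$.

Moser's argument, with the fibrewise radial primitive, makes these two forms equal near the zero section. The correction is the identity to first order along the zero section. It is also the identity over a neighbourhood of $W$, where the forms already agree.

Composing with translation by $-\beta$ gives a symplectic embedding
$$\Theta:\mathcal N\to X$$
of an open neighbourhood of the graph of $\beta$ in $(T^*M,d\lambda_0)$. It maps the graph onto $M$ and agrees with (8) near $W$. Along the graph it takes the fibre directions to $\nu$, so $\Psi$ is horizontal.

Since $K$ is closed and $M\cap K=W$, we can shrink $\mathcal N$ so that $\Theta^{-1}(K)$ is exactly the part of $\mathcal N$ over $W$. Outside $K$ we have $L_\varepsilon=M$, and in the chart over $W$ we have $L_\varepsilon=\varepsilon\Gamma$. Hence
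$$\Theta^{-1}(L_\varepsilon)=\mathcal N\cap(\beta+\varepsilon\Gamma)\qquad\text{for every }\varepsilon\in(0,1). \tag{9}$$

**Step 5: conclusion.** None of $M$, $\beta$, $\Psi$, $\mathcal N$, $\Theta$ depends on $\varepsilon$. Choose $\varepsilon$ small enough for Proposition 5. The support of the resulting isotopy moves within $\mathcal N$. By (9), $\Theta$ therefore carries it to a compactly supported isotopy of $L_\varepsilon$ in $X$.

Perform the isotopy of Step 3, and then this one. The result is a Lagrangian embedding, the total flux is $-\beta$, and the covering homotopies of Lagrangian monomorphisms concatenate. This proves Theorem 1. ∎

## 5. The theorem on immersions

**Corollary 6.** *Suppose $\omega=d\lambda$. Let $f:L\to X$ be a proper exact Lagrangian immersion with a loose end, and suppose that $f$ is regularly homotopic, with compact support, to a smooth embedding. Then a compactly supported homotopy of exact Lagrangian immersions joins $f$ to an embedding.*

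By Whitney's theorem [W], the smooth hypothesis holds if $X$ is simply connected and $f$ has finitely many transverse double points with self-intersection index zero. A homotopy of exact Lagrangian immersions is Hamiltonian. So the corollary contains [EMu, Theorem 2.3], again without the width hypothesis.

*Proof.* Let $h_s$ be the regular homotopy from $f$ to an embedding $f'$. Using a symplectic connection on $TX$, transport $df$ along $h_s$ to a Lagrangian monomorphism $\Psi$ covering $f'$. Transporting $dh_s$ from time $s$ to time $1$ gives a compactly supported homotopy of monomorphisms from $\Psi$ to $df'$.

Apply Theorem 1 to $f'$, $\Psi$ and $\beta=f'^*\lambda-f^*\lambda$. By (1), the resulting Lagrangian embedding $f_1$ satisfies
$$f_1^*\lambda=f^*\lambda+dH$$
with $H$ compactly supported. Hence $f$ and $f_1$ have Legendrian lifts to $(X\times\mathbb R,\,dz-\lambda)$ that agree outside a compact set. By conclusion 3, their differentials are homotopic, with compact support, through Legendrian monomorphisms.

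Gromov's h-principle for Legendrian immersions ([G]; [EMi, §16.1], in relative one-parameter form) states that two such immersions are joined by a compactly supported Legendrian regular homotopy. Its projection to $X$ is the required homotopy. ∎
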